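# Bounding a multiserver queue in distribution by one fast server

Claude

*Autonomous unpublished manuscript*

**Abstract.** A queue with $n$ servers is often approximated by a queue with one server that is $n$ times faster. Existing error bounds either concern only the mean and need light-tailed service times, or carry very large constants. We prove a comparison between the full distributions, assuming only that service times are i.i.d. with finite mean. For every arrival process, $n$ times a job's waiting time is stochastically at most the fast server's workload plus $n-1$ independent equilibrium residual service times.

For Poisson arrivals, the entire $n$-server workload obeys this bound. Its tail therefore lies within a factor $\rho^{1-n}$ of the $M/GI/1$ tail, at every level and for every service-time distribution. A further consequence is a two-moment bound on the mean queue length with Kingman's leading constant. It proves the bound conjectured by Li and Goldberg whenever $n(1-\rho)\le2$.

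*MSC2020 subject classification:* Primary 60K25; secondary 60E15, 90B22.

## 1. Introduction

In the $GI/GI/n$ queue, jobs with interarrival time $A$ and service time $S$ are served in order of arrival by $n$ identical servers. Write $\Lambda=1/\mathbb E[A]$, $\mu=1/\mathbb E[S]$ and $\rho=\Lambda/(n\mu)$. For $n=1$, Kingman [11] bounded the steady-state number $Q$ of waiting jobs by

$$\mathbb E[Q]\le\frac{\operatorname{Var}[\Lambda A]+\rho^2\operatorname{Var}[\mu S]}{2(1-\rho)}.\tag{1}$$

Much more is known about one server, including tail bounds and, for Poisson arrivals, the exact distribution.

It is natural to transfer this knowledge by merging the $n$ servers into one *fast server* of speed $n$. One direction is easy, because the fast server never holds more work. The other direction is hard, because the original system can leave servers idle while others hold long jobs.

Li and Goldberg [14] obtained the first bound of order $1/(1-\rho)$ that is uniform in $n$, with a constant above $10^{21}$. They conjectured that Kingman's constant suffices for Poisson arrivals:

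$$\mathbb E[Q]\le\frac{\mathbb E[(\mu S)^2]}{2(1-\rho)}.\tag{2}$$

Hong [8] obtained small constants by comparing the mean queue length with that of the fast server. His error term involves $R_s^{\max}=\sup_t\mathbb E[\mu S-t\mid\mu S\ge t]$, which is infinite for lognormal, Pareto and all other heavy-tailed distributions. We therefore ask: *is the $n$-server queue bounded by the fast server in distribution, with an explicit error term and no tail assumption?*

**Summary of contribution.** We show that it is.

- *A comparison for arbitrary arrivals.* Theorem 1 bounds the waiting time and the workload seen by every job. Arrivals may be dependent and time-varying.
- *A sharper comparison for Poisson arrivals.* Theorem 2 halves the mean of the error term for the workload. The new error term is asymptotically the best possible.
- *Two short arguments.* One counts each job's size when it finishes. The other compares two systems at equal amounts of accumulated idle time.

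**Our results.** Let $D$ and $V$ be the steady-state waiting time and workload, and let $U$ be the workload of the fast server. Let $R_1,R_2,\dots$ be i.i.d. with density $\mu\,\mathbb P[S>r]$, independent of $U$. For the $GI/GI/n$ queue,

$$nD\le_{\rm st}U+R_1+\dots+R_{n-1}.\tag{3}$$

For the $M/GI/n$ queue,

$$U\le_{\rm st}V\le_{\rm st}U+R_1+\dots+R_{n-1}.\tag{4}$$

From (4) we deduce

$$\mathbb E[Q]\le\frac{\mathbb E[(\mu S)^2]}{2}\Big(\frac1{1-\rho}+n(1-\rho)-2\Big).\tag{5}$$

We do not settle conjecture (2) in full. Inequality (5) proves it when $n(1-\rho)\le2$, and proves it up to a factor $1+n(1-\rho)^2$ in general.

**Proof techniques.** For (3), we build a dominating system whose servers are always busy. In that system, the job sizes listed *in order of completion* are i.i.d. and independent of the jobs still in service. This splits the waiting time into two independent parts.

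For (4), we observe the system at the moment its cumulative idle time passes a given level. Adding work to the initial state is comparable to raising that level. This gives a renewal inequality in the level, which we solve by taking an infimum.

**Paper organization.** Section 2 reviews related work, Section 3 defines the model, and Section 4 states the results. Section 5 explains the proofs informally. Sections 6 and 7 contain the proofs, and Section 8 concludes.

**General notation.** We write $X\le_{\rm st}Y$ if $\mathbb P[X>x]\le\mathbb P[Y>x]$ for all $x$. For a vector $w$, $|w|$ is the sum of its coordinates and $w^+$ is its coordinatewise positive part. The all-ones vector is $\mathbf 1$. The $L^p$ norm is $\|\cdot\|_p$, and $d_W$ is the Wasserstein-1 distance between distributions.

## 2. Related work

**Comparisons with a single server.** Brumelle [4] used the fast server to bound the mean waiting time from below. Upper bounds through cyclic assignment [12, 21] give up the benefit of pooling, and they do not extend to the stochastic order of delays [20]. Loulou [15] and Köllerström [13] used single-server comparisons to prove heavy-traffic limits for fixed $n$.

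Additive error bounds for the mean appear in [7, 17] when the mean residual service time is bounded. The error bound in [18] allows heavier tails but grows with $\log(1/(1-\rho))$. We know of no earlier bound in which the error is an independent random variable whose distribution does not depend on the arrival process.

**Bounds that are uniform in $n$.** Gamarnik and Goldberg [6] dominated the queue by a system that uses artificial jobs to keep all servers busy. Both [14] and [8] analyze that system. We also keep the servers busy, but in Theorem 1 we do so by pausing all of them together. The pauses are timed to make the distribution explicit.

**Tools we borrow.** Monotonicity of the workload vector is due to Kiefer and Wolfowitz [9]. Lemma 2 is a form of the invariance of a Palm distribution under the shift to the next point [2]. The integration by parts in Lemma 3 is the one behind Sevastyanov's insensitivity theorem [19]. Identity (14) is the work decomposition law [3, 16, 18].

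## 3. Problem setup

### 3.1. The $n$-server queue

Jobs are numbered $m=1,2,\dots$, and $A_m\ge0$ is the time between arrivals $m$ and $m+1$. The service time of job $m$ is $S_m$. Service is first-come, first-served.

**Assumption 1.** The $S_m$ are i.i.d. copies of a positive random variable $S$ with distribution $F$ and mean $1/\mu<\infty$. They are independent of the sequence $(A_m)$.

The state seen by job $m$ is a vector $W_m\in\mathbb R_{\ge0}^n$. Its coordinates are the times that the servers need to finish all earlier jobs. We identify vectors that differ by a permutation, and $w\le w'$ means that the inequality holds after sorting.

Let $w\oplus s$ be the vector obtained by adding $s$ to a smallest coordinate of $w$. Then

$$W_1=0,\qquad W_{m+1}=\big((W_m\oplus S_m)-A_m\mathbf 1\big)^+.$$

Job $m$ waits $D_m=\min W_m$ and finds workload $V_m=|W_m|$.

### 3.2. The fast server

A single server of speed $n$ that receives the same jobs has workloads

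$$U_1=0,\qquad U_{m+1}=(U_m+S_m-nA_m)^+.$$

Its waiting times are $U_m/n$.

Suppose the $A_m$ are i.i.d. and $\rho<1$. Then $D_m$, $V_m$ and $U_m$ converge in distribution [9], and we call the limits $D$, $V$ and $U$. Little's law gives $\mathbb E[Q]=\Lambda\mathbb E[D]$. For Poisson arrivals, $V$ and $U$ are also the time-stationary workloads.

### 3.3. Equilibrium pairs

An *equilibrium pair* $(\alpha,R)$ is the age and residual time of a stationary renewal process with inter-event distribution $F$:

$$\mathbb P[\alpha\in da,\ \alpha+R\in ds]=\mu\,da\,F(ds),\qquad 0<a<s.$$

Both $\alpha$ and $R$ have density $\mu\,\mathbb P[S>r]$, so $\mathbb E[R]=\mu\mathbb E[S^2]/2$. Throughout, $(\alpha_i,R_i)$ are independent equilibrium pairs, independent of all jobs and arrivals. We set

$$\mathbf R=(R_1,\dots,R_n),\qquad \mathbf R^0=(R_1,\dots,R_{n-1},0).$$

## 4. Main results

**Theorem 1.** *Under Assumption 1, for every arrival sequence and every $m$,*

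$$nD_m\le_{\rm st}U_m+\sum_{i=1}^{n-1}\alpha_i,\qquad\qquad U_m\le V_m\le_{\rm st}U_m+\sum_{i=1}^{n-1}(\alpha_i+R_i).$$

*In the $GI/GI/n$ queue with $\rho<1$, the same stochastic inequalities hold for $D$, $V$ and $U$.*

**Theorem 2.** *Under Assumption 1, the $M/GI/n$ queue with $\rho<1$ satisfies*

$$U\le_{\rm st}V\le_{\rm st}U+\sum_{i=1}^{n-1}R_i.$$

Both theorems are equalities when $n=1$. In both, $U$ carries all the dependence on the arrivals and the load, and the added sum accounts for having several servers.

The sum in Theorem 2 is asymptotically the best possible. If $\mathbb E[S^2]<\infty$, identity (16) below gives

$$\mathbb E[V]-\mathbb E[U]\ge\Big(n\rho-\frac{\rho}{1-\rho}\Big)\mathbb E[R].$$

The right side is asymptotic to $(n-1)\mathbb E[R]$ when $\rho\to1$ and $n(1-\rho)\to\infty$.

**Corollary 1.** *In the $GI/GI/n$ queue with $\rho<1$, for every $p\ge1$,*

$$\|D\|_p\le\|U/n\|_p+\|R\|_p.\tag{6}$$

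*If $\mathbb E[S^2]<\infty$, then*

$$\big|\mathbb E[D]-\mathbb E[U/n]\big|\le\frac{n-1}{n}\mathbb E[R],\qquad d_W(D,U/n)\le3\,\frac{n-1}{n}\mathbb E[R],\tag{7}$$

*and*

$$\mathbb E[Q]\le\frac{\operatorname{Var}[\Lambda A]+\rho^2\operatorname{Var}[\mu S]}{2(1-\rho)}+\frac{\rho(n-1)}{2}\mathbb E[(\mu S)^2].\tag{8}$$

The lower bound on $\mathbb E[D]$ in (7) is Brumelle's [4]. The upper bound shows that his error term works in both directions. Inequality (6) is a quantitative form of the theorem of Kiefer and Wolfowitz [10] that $\mathbb E[S^{p+1}]<\infty$ implies $\mathbb E[D^p]<\infty$.

**Corollary 2.** *In the $M/GI/n$ queue with $\rho<1$, for every $x\ge0$,*

$$\mathbb P[U>x]\le\mathbb P[V>x]\le\rho^{1-n}\,\mathbb P[U>x]\tag{9}$$

*and*

$$\mathbb P[V>x]-\mathbb P[U>x]\le1-\rho^{n-1}.\tag{10}$$

*If $\mathbb E[S^2]<\infty$, then (5) holds. In particular, (2) holds whenever $n(1-\rho)\le2$.*

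**Example 1 (Lognormal service).** Take Poisson arrivals, $n=100$, $\rho=0.98$, and lognormal service times with $\operatorname{Var}[\mu S]=1$. Then (5) gives $\mathbb E[Q]\le50$, while the fast server has mean queue length $48.02$. The bound of [8] is infinite here.

**Example 2 (Infinite variance).** Inequality (9) needs no second moment. If $n(1-\rho)\to0$, then $\mathbb P[V>x]/\mathbb P[U>x]\to1$, uniformly over all levels $x$ and all service-time distributions.

**Example 3 (Many servers).** For $\rho=1-\beta/\sqrt n$, the right side of (5) is at most $1+\beta^2$ times the conjectured bound (2). The ratio of the two bounds tends to one in every regime with $\rho\to1$ and $\sqrt n(1-\rho)\to0$.

**Comparing with [8] and [14].** The table lists what each paper assumes and proves.

| | Arrivals | Service times | Conclusion |
|---|---|---|---|
| Li and Goldberg [14] | renewal | $2+\epsilon$ moments | tail and moment bounds with very large constants |
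| Hong [8] | renewal | $R_s^{\max}<\infty$, non-lattice, a recurrence condition | bound on the mean |
| Theorem 1 | arbitrary | finite mean | stochastic order for waiting time and workload |
| Theorem 2 | Poisson | finite mean | sharper stochastic order for workload |

Our bounds on the mean do not supersede theirs at all loads. The bounds of [8, 14] have order $1/(1-\rho)$ for every $n$. Bound (8) has this order when $n(1-\rho)$ is bounded, and (5) has it when $n(1-\rho)^2$ is bounded. Also, with heavy tails and spare servers, $D$ can have a much lighter tail than $U$ [5], and (3) does not capture this.

## 5. An informal overview of the proof, with a roadmap

### 5.1. Arbitrary arrivals: count a job when it finishes

*Takeaway:* completed jobs form a single-server input that is independent of the jobs still in service.

Suppose no server ever idles. When a job starts, the other $n-1$ servers hold jobs with ages $\alpha_i$. Up to that moment, the total service delivered equals the sizes of the completed jobs plus $\sum_i\alpha_i$. So $nD-\sum_i\alpha_i$ moves like a single-server workload, rising by the size of each job that *completes*.

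We keep this quantity nonnegative by pausing all servers when necessary. Then $D\ge0$, so no server runs out of work, and pauses can only lengthen waiting times. Lemma 2 supplies the independence.

### 5.2. Poisson arrivals: compare at equal idle time

*Takeaway:* extra initial work can be exchanged for extra idle time.

The work decomposition law writes $V$ as $U$ plus an independent copy of the workload present during idle time. We want to compare the latter with $|\mathbf R^0|$.

The states $\mathbf R^0$ and $\mathbf R$ are linked in two ways. First, while all servers are busy, the equilibrium flow of the waiting time crosses each level downward in state $\mathbf R^0$ and upward in state $\mathbf R$, at rates in the ratio $1:\rho$. Second, $\mathbf R$ is $\mathbf R^0$ with an independent amount of work added.

Observing the system after a prescribed amount $y$ of idle time turns that added work into a shift of $y$. The two links then combine into a closed inequality.

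### 5.3. Roadmap for the rigorous proof

Section 6 proves monotonicity (Lemma 1), independence of the completed jobs (Lemma 2), and the balance between $\mathbf R^0$ and $\mathbf R$ (Lemma 3). Section 6.3 sets up the observation by idle time. Section 7 proves the theorems and corollaries.

## 6. Technical framework and supporting lemmas

### 6.1. Monotonicity and completion order

**Lemma 1** ([9]). *If $w\le w'$, then $w\oplus s\le w'\oplus s$ and $(w-a\mathbf 1)^+\le(w'-a\mathbf 1)^+$ for all $s,a\ge0$.*

*Proof.* List both vectors in increasing order. Each operation preserves the coordinatewise inequality, and so does sorting the result. ∎

A *configuration* is an unordered collection of $n-1$ pairs (age, residual time). It is *in equilibrium* if it is distributed as $n-1$ independent equilibrium pairs.

Given a configuration and a service time $S$, we define one *step* as follows.

1. Add the pair $(0,S)$.
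2. Let $\xi$ be the smallest of the $n$ residual times. Increase all ages by $\xi$ and decrease all residual times by $\xi$.
3. Remove the pair whose residual time is zero, and call its age $S'$.

If $\mathcal A$ and $\mathcal A'$ are the total ages in the old and new configurations, then

$$\mathcal A+n\xi=\mathcal A'+S'.\tag{11}$$

**Lemma 2** (Completion order). *Suppose the configuration is in equilibrium and $S\sim F$ is independent of it. Then the new configuration is in equilibrium, $S'\sim F$, and the two are independent.*

*Proof.* The old residual times have a joint density, so the smallest residual time is almost surely attained only once.

Label the $n$ pairs in uniformly random order. Describe them by their sizes $s=(s_1,\dots,s_n)$, where size is age plus residual time, and their ages $a\in\prod_i[0,s_i]$. Before the ages advance, the law of $(s,a)$ is

$$\frac{\mu^{n-1}}{n}\,F^{\otimes n}(ds)\times\Big(\text{surface measure on the lower faces }\bigcup_i\{a_i=0\}\Big).$$

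The step keeps $s$ fixed and moves $a$ in direction $\mathbf 1$ until it meets the upper faces $\bigcup_j\{a_j=s_j\}$. The lower faces and the upper faces project bijectively onto the same region of the hyperplane orthogonal to $\mathbf 1$. Every face projects with Jacobian $n^{-1/2}$. Hence the move carries surface measure on the lower faces to surface measure on the upper faces.

On the face $\{a_j=s_j\}$, the resulting law is

$$\frac1n\,F(ds_j)\prod_{i\ne j}\mu\,da_i\,F(ds_i),$$

and $S'=s_j$. This is the claim. ∎

### 6.2. A balance identity for Poisson arrivals

For a bounded, measurable, symmetric function $\Psi$ on $\mathbb R_{\ge0}^n$, define

$$\mathcal T\Psi(w)=\mathbb E[\Psi(w\oplus S)]-\Psi(w),\qquad \Psi_L(w)=\frac1L\int_0^L\Psi(w+h\mathbf 1)\,dh.$$

**Lemma 3** (Balance identity). *Suppose $0\le\Psi\le1$ and, for all $w$ and all $h\ge0$,*

$$\Psi(w+h\mathbf 1)-\Psi(w)=\Lambda\int_0^h\mathcal T\Psi(w+u\mathbf 1)\,du.\tag{12}$$

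*Then*

$$\mathbb E[\Psi(\mathbf R^0)]-\rho\,\mathbb E[\Psi(\mathbf R)]=(1-\rho)\lim_{L\to\infty}\mathbb E[\Psi_L(\mathbf R^0)].$$

*Proof.* **Step 1: a conserved quantity.** Put $J(h)=\int_0^h\mathbb E[\mathcal T\Psi(\mathbf R^0+u\mathbf 1)]\,du$. We claim that

$$\mathbb E[\Psi(\mathbf R+h\mathbf 1)]-\mathbb E[\Psi(\mathbf R)]=n\mu J(h)\tag{13}$$

for every bounded, measurable, symmetric $\Psi$.

For smooth $\phi$ with compact support, $\mathbb E[\phi'(R)]=\mu(\mathbb E[\phi(S)]-\phi(0))$. If $\Psi$ is smooth with compact support, differentiate the left side of (13) in $h$ and apply this formula to each coordinate. This proves (13) for such $\Psi$. Both sides of (13) integrate $\Psi$ against finite signed measures, so the identity extends to all bounded measurable symmetric $\Psi$.

By (12), $\mathbb E[\Psi(\mathbf R^0+h\mathbf 1)]-\mathbb E[\Psi(\mathbf R^0)]=\Lambda J(h)$. Since $\Lambda=\rho n\mu$, the quantity

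$$\mathbb E[\Psi(\mathbf R^0+h\mathbf 1)]-\rho\,\mathbb E[\Psi(\mathbf R+h\mathbf 1)]$$

does not depend on $h$. Averaging over $h\in[0,L]$ gives

$$\mathbb E[\Psi(\mathbf R^0)]-\rho\,\mathbb E[\Psi(\mathbf R)]=\mathbb E[\Psi_L(\mathbf R^0)]-\rho\,\mathbb E[\Psi_L(\mathbf R)].$$

It remains to show that $\mathbb E[\Psi_L(\mathbf R)]-\mathbb E[\Psi_L(\mathbf R^0)]\to0$.

**Step 2: the two averages agree in the limit.** By (12) and the definition of $\Psi_L$, for all $w$ and $c\ge0$,

$$|\mathcal T\Psi_L(w)|\le\frac1{\Lambda L},\qquad |\Psi_L(w+c\mathbf 1)-\Psi_L(w)|\le\min(1,c/L).$$

Let $X_0=\mathbf R$ and $X_m=X_{m-1}\oplus S_m$, and put $Y_m=X_m-(\min X_m)\mathbf 1$. The two estimates imply that, for each fixed $m$,

$$\mathbb E[\Psi_L(Y_m)]-\mathbb E[\Psi_L(\mathbf R)]\to0\quad\text{as }L\to\infty.$$

The numbers $\min X_0,\min X_1,\dots$ are the successive points of the superposition of $n$ independent stationary renewal processes. Let $N(t)$ count these points up to time $t$. Each process has rate $\mu$, and at each of its points the other processes have independent equilibrium residual times. Therefore

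$$\mathbb E\Big[\sum_{m=0}^{N(t)-1}\Psi_L(Y_m)\Big]=n\mu t\;\mathbb E[\Psi_L(\mathbf R^0)].$$

Take $t=M/(n\mu)$ for an integer $M$. Replacing $N(t)$ by $M$ changes the sum by at most $|N(t)-M|$. Hence

$$\limsup_{L\to\infty}\big|\mathbb E[\Psi_L(\mathbf R)]-\mathbb E[\Psi_L(\mathbf R^0)]\big|\le\frac{\mathbb E|N(t)-M|}{M}.$$

As $M\to\infty$, the ratio $N(t)/M$ tends to one almost surely, and it has mean one. By Scheffé's lemma, the right side tends to zero. ∎

### 6.3. Observing the system by idle time

Consider the $M/GI/n$ queue in continuous time with $\rho<1$, started from a state $w$. We use the following notation.

- $V(t)$ is the workload, and $I(t)$ is the number of idle servers.
- $\mathcal I(t)=\int_0^tI(u)\,du$ is the cumulative idle time.
- $Z(t)$ is the work that has arrived by time $t$, minus $nt$.

Then $V(t)=|w|+Z(t)+\mathcal I(t)$. The process $Z$ is a Lévy process with negative drift, and $\sup_{t\ge0}Z(t)$ is distributed as $U$.

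For $y\ge0$, define the stopping time

$$\sigma_y=\inf\{t:\mathcal I(t)>y\}.$$

It is almost surely finite, because $\mathcal I(t)\ge-|w|-Z(t)\to\infty$. Fix $x\ge0$, put $\bar G(z)=\mathbb P[U>z]$, and define

$$\Psi(w,y)=\mathbb E_w\big[\bar G(x-V(\sigma_y))\big].$$

**Lemma 4.** *The function $\Psi$ has the following properties.*

1. *If $\min w=0$, then $\Psi(w,0)=\bar G(x-|w|)$.*
2. *For each $y\ge0$, the function $\Psi(\cdot,y)$ satisfies (12).*
3. *If $w\le w'$, then $\Psi(w',y)\ge\Psi(w,\,y+|w'|-|w|)$.*
4. *For every $c\ge0$, $\displaystyle\lim_{L\to\infty}\frac1L\int_0^L\Psi(0,c+y)\,dy=\mathbb P[V>x]$.*

*Proof.* **Part 1.** A server is idle from time zero until the first arrival, so $\sigma_0=0$.

**Part 2.** Starting from $w+h\mathbf 1$, no server is idle before time $h$. Conditioning on the first arrival in $[0,h]$ gives

$$\Psi(w+h\mathbf 1,y)=e^{-\Lambda h}\Psi(w,y)+\int_0^h\Lambda e^{-\Lambda(h-u)}\,\mathbb E\big[\Psi((w+u\mathbf 1)\oplus S,y)\big]\,du.$$

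The right side is absolutely continuous in $h$. Differentiating it and integrating back gives (12).

**Part 3.** We have $V(\sigma_y)=|w|+y+Z(\sigma_y)$. After $\sigma_y$, the supremum of the increments of $Z$ is an independent copy of $U$. Hence

$$\Psi(w,y)=\mathbb P_w\Big[|w|+y+\sup_{t\ge\sigma_y}Z(t)>x\Big].$$

Run the systems from $w$ and $w'$ with the same jobs, marking the second with primes. Put $\Delta=|w'|-|w|$. Lemma 1 gives $V(t)\le V'(t)$, which is equivalent to $\mathcal I(t)\le\mathcal I'(t)+\Delta$. It follows that $\sigma'_y\le\sigma_{y+\Delta}$. Since $|w'|+y=|w|+(y+\Delta)$,

$$|w'|+y+\sup_{t\ge\sigma'_y}Z(t)\ \ge\ |w|+(y+\Delta)+\sup_{t\ge\sigma_{y+\Delta}}Z(t).$$

Taking the probability that each side exceeds $x$ proves the claim.

**Part 4.** The $M/GI/n$ queue with $\rho<1$ is positive recurrent and regenerates when it empties [1, Chapter XII]. Let $(V,I)$ have the stationary distribution, so that $\mathbb E[I]=n(1-\rho)$. Define the distribution of $V^I$ by $\mathbb E[\phi(V^I)]=\mathbb E[I\phi(V)]/\mathbb E[I]$.

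For bounded measurable $\phi$, a change of variables and the ergodic theorem give, almost surely,

$$\frac1L\int_0^L\phi(V(\sigma_y))\,dy=\frac{\int_0^{\sigma_L}\phi(V(t))I(t)\,dt}{\int_0^{\sigma_L}I(t)\,dt}\longrightarrow\mathbb E[\phi(V^I)].$$

Take $\phi(v)=\bar G(x-v)$ and use bounded convergence. The limit in Part 4 is then $\mathbb P[U+V^I>x]$, with $U$ and $V^I$ independent. The shift by $c$ does not affect it.

Finally, for $\theta>0$, stationarity of $e^{-\theta V}$ gives

$$\theta\,\mathbb E[(n-I)e^{-\theta V}]=\Lambda(1-\mathbb E[e^{-\theta S}])\,\mathbb E[e^{-\theta V}].$$

Rearranging,

$$\mathbb E[e^{-\theta V}]=\frac{n(1-\rho)\theta}{n\theta-\Lambda(1-\mathbb E[e^{-\theta S}])}\;\mathbb E[e^{-\theta V^I}].\tag{14}$$

The fraction is the Pollaczek–Khinchine transform of $U$. So $U+V^I$ is distributed as $V$. ∎

## 7. Proof of main theorems

### 7.1. Proof of Theorem 1

**Step 1: a dominating system.** Let $\mathcal C_1$ be an equilibrium configuration independent of all jobs and arrivals. Obtain $\mathcal C_{m+1}$ from $\mathcal C_m$ by one step with service time $S_m$. Denote the time advance of that step by $\xi_m$ and the completed size by $S'_m$.

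Let $\mathcal A_m$ be the total age in $\mathcal C_m$. Let $\mathbf r_m$ be its vector of residual times with a zero appended. Define

$$\bar U_1=0,\qquad \bar U_{m+1}=(\bar U_m+S'_m-nA_m)^+,\qquad \bar W_m=\frac{\bar U_m+\mathcal A_m}{n}\,\mathbf 1+\mathbf r_m.$$

The definition of a step gives $\mathbf r_m\oplus S_m=\xi_m\mathbf 1+\mathbf r_{m+1}$. Using (11),

$$(\bar W_m\oplus S_m)-A_m\mathbf 1=\frac{\bar U_m+S'_m-nA_m+\mathcal A_{m+1}}{n}\,\mathbf 1+\mathbf r_{m+1}\le\bar W_{m+1}.$$

Since $\bar W_{m+1}\ge0$, the inequality still holds after taking the positive part of the left side. Also $W_1=0\le\bar W_1$. Lemma 1 and induction now give $W_m\le\bar W_m$ for every $m$. In particular,

$$nD_m\le\bar U_m+\mathcal A_m,\qquad V_m\le\bar U_m+\mathcal A_m+|\mathbf r_m|.\tag{15}$$

**Step 2: the distribution of the bound.** We show by induction that $S'_1,\dots,S'_{m-1},\mathcal C_m$ are independent, with each $S'_j\sim F$ and $\mathcal C_m$ in equilibrium.

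This holds for $m=1$. If it holds for $m$, then $(\mathcal C_m,S_m)$ is independent of $S'_1,\dots,S'_{m-1}$. The pair $(S'_m,\mathcal C_{m+1})$ is a function of $(\mathcal C_m,S_m)$, so Lemma 2 completes the induction.

None of these variables depends on the arrival sequence. Therefore $\bar U_m$ has the distribution of $U_m$ and is independent of $\mathcal C_m$. With (15), this proves both upper bounds.

The lower bound $U_m\le V_m$ follows by induction from $V_{m+1}\ge(V_m+S_m-nA_m)^+$. The steady-state statement follows because stochastic order is preserved under convergence in distribution. ∎

### 7.2. Proof of Theorem 2

The lower bound is part of Theorem 1. For the upper bound, fix $x\ge0$ and let $\Psi$ be as in Section 6.3. Define

$$p(y)=\mathbb E[\Psi(\mathbf R^0,y)],\qquad y\ge0.$$

By Lemma 4(2), we may apply Lemma 3 to $\Psi(\cdot,y)$:

$$p(y)=\rho\,\mathbb E[\Psi(\mathbf R,y)]+(1-\rho)\lim_{L\to\infty}\frac1L\int_0^L\mathbb E[\Psi(\mathbf R^0+h\mathbf 1,y)]\,dh.$$

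We bound each term on the right from below.

*The first term.* The vector $\mathbf R$ is obtained from $\mathbf R^0$ by adding the independent amount $R_n$ to its zero coordinate. By Lemma 4(3),

$$\mathbb E[\Psi(\mathbf R,y)]\ge\mathbb E[p(y+R_n)]\ge\inf_{z\ge0}p(z).$$

*The second term.* Comparing with the empty state, Lemma 4(3) gives

$$\Psi(\mathbf R^0+h\mathbf 1,y)\ge\Psi(0,\,y+|\mathbf R^0|+nh).$$

By Lemma 4(4) and bounded convergence, the limit is at least $\mathbb P[V>x]$.

Combining the two bounds and taking the infimum over $y$,

$$\inf_y p(y)\ge\rho\inf_y p(y)+(1-\rho)\,\mathbb P[V>x].$$

Since $0\le p\le1$ and $\rho<1$, we conclude that $\inf_y p(y)\ge\mathbb P[V>x]$. Finally, Lemma 4(1) gives

$$\mathbb P\Big[U+\sum_{i=1}^{n-1}R_i>x\Big]=p(0)\ge\mathbb P[V>x].\qquad∎$$

### 7.3. Proof of Corollary 1

Put $H=(U+\alpha_1+\dots+\alpha_{n-1})/n$. Theorem 1 gives $D\le_{\rm st}H$, and Minkowski's inequality then gives (6).

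Suppose $\mathbb E[S^2]<\infty$, so that $\mathbb E[U]<\infty$. Put $\varepsilon=\frac{n-1}{n}\mathbb E[R]$. Then

$$\mathbb E[D]\le\mathbb E[H]=\mathbb E[U/n]+\varepsilon.$$

Brumelle's inequality [4] states that $\mathbb E[D]\ge\mathbb E[U/n]-\varepsilon$. This proves the first part of (7).

For stochastically ordered variables, $d_W$ equals the difference of the means. Both $D$ and $U/n$ are dominated by $H$, so

$$d_W(D,U/n)\le(\mathbb E[H]-\mathbb E[D])+(\mathbb E[H]-\mathbb E[U/n])\le3\varepsilon.$$

For (8), multiply the upper bound on $\mathbb E[D]$ by $\Lambda$. Apply (1) to the fast server, and note that $\Lambda\varepsilon=\rho(n-1)\mathbb E[(\mu S)^2]/2$. ∎

### 7.4. Proof of Corollary 2

By the Pollaczek–Khinchine formula, $U$ is a sum of $K$ independent copies of $R$, where $\mathbb P[K\ge j]=\rho^j$. Given $K\ge n-1$, the variable $K$ is distributed as $K+n-1$. So the upper bound in Theorem 2 has the distribution of $U$ conditioned on $K\ge n-1$. That event has probability $\rho^{n-1}$, which gives (9) and (10).

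For the mean, a job contributes $SD+S^2/2$ to the time integral of the workload. Its size is independent of its waiting time. Hence

$$\mathbb E[V]=\frac{\mathbb E[Q]}{\mu}+n\rho\,\mathbb E[R],\qquad\text{while}\qquad\mathbb E[U]=\frac{\rho}{1-\rho}\,\mathbb E[R].\tag{16}$$

Theorem 2 gives $\mathbb E[V]\le\mathbb E[U]+(n-1)\mathbb E[R]$. Substituting (16),

$$\mathbb E[Q]\le\mu\,\mathbb E[R]\Big(\frac{\rho}{1-\rho}+n(1-\rho)-1\Big).$$

Since $\mu\mathbb E[R]=\mathbb E[(\mu S)^2]/2$, this is (5). ∎

## 8. Conclusion

We have bounded the $n$-server queue, in distribution, by one fast server plus an explicit independent error. The comparison needs only a finite mean service time. It turns bounds on single-server tails and moments into multiserver bounds, and it gives Kingman's leading constant for heavy-tailed service times with finite variance.

Conjecture (2) for $n(1-\rho)>2$ is not resolved here. The loss in (5) has a specific cause: our bound lets all $n-1$ other servers be busy, whereas a typical server is busy only a fraction $\rho$ of the time. By (16), replacing $(n-1)\mathbb E[R]$ with $\rho(n-1)\mathbb E[R]$ in the mean workload bound would show that the $M/GI/n$ queue never has a longer mean wait than the fast server. That would imply (2).

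A second question is whether the sharper workload bound of Theorem 2 has an analogue for renewal arrivals. Our proof uses the Poisson assumption both in the balance identity and in the work decomposition.
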